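\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\F}{\mathbb F}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{A short elementary proof of the\\ Isaacs--Navarro--Wolf conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan and Zhang, and independently Rossi, recently proved that an element of a
finite solvable group on which no irreducible character vanishes lies in the
Fitting subgroup. Both proofs go case by case through a classification of
certain linear groups due to Wolf. We give a short proof that uses only
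Clifford theory and elementary group theory. It needs no classification and
treats all primes alike. It also applies to elements of the solvable radical of
an arbitrary finite group.
\end{abstract}

\section{Introduction}

All groups are finite. An element $x$ of a group $G$ is \emph{non-vanishing} if
$\chi(x)\ne0$ for every irreducible complex character $\chi$ of $G$. We prove
the following.

\begin{theorem}\label{main}
Let $x$ be a non-vanishing element of a finite group $G$. If the normal closure
$\langle x^G\rangle$ is solvable, then it is nilpotent. In particular, every
non-vanishing element of a finite solvable group lies in a nilpotent normal
subgroup.
\end{theorem}

\paragraph{Previous results.}
The last assertion says that $x$ lies in the Fitting subgroup $F(G)$ when $G$
is solvable. This is the conjecture of Isaacs, Navarro and Wolf \cite{INW}, who
proved it when $x$ has odd order and when $G$ has abelian Sylow $2$-subgroups.
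Moret\'o and Wolf \cite{MW} placed $x$ in the tenth term of the ascending
Fitting series, and Yang \cite{Y} in the eighth. Wolf \cite{W20} proved the
conjecture when the irreducible summands of $F(G)/\Phi(G)$ are primitive. For
arbitrary $G$, Dolfi, Navarro, Pacifici, Sanus and Tiep \cite{DNPST} showed that
non-vanishing elements of order prime to $6$ lie in $F(G)$.

The full conjecture was proved in August 2026 by Yan and Zhang \cite{YZ} and,
independently, by Rossi \cite{R}. Both proofs reduce to an involution in a
linear group by means of \cite[Section~4]{INW}. Both then apply Wolf's
classification \cite[Theorem~2.1]{W14} of the possible primitive components,
which are modules of order $q^2$ ($q$ a Mersenne prime), $5^2$ and $3^4$. They
compute in each of the three cases to construct an invariant sign character of
a commutator subgroup. Yan and Zhang finish with symplectic spaces over $\F_2$
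and Rado's theorem on independent representatives. Rossi finishes with a parity
argument for a minimal cover, and quotes \cite{W20} for the primitive case.

\paragraph{What is new.}
Our proof uses no result from any of these papers. It dispenses with the
reduction to involutions, Wolf's classification, the three case computations,
the sign character, and the symplectic and parity arguments. They are replaced
by one observation (Step~3 below): in the relevant linear group, two conjugates
of $x$ have a commutator that acts non-trivially on \emph{exactly one} block of
imprimitivity. This yields a normal subgroup that is a direct product of cyclic
groups, one for each block. Any irreducible character lying over a product of
faithful linear characters of the factors then vanishes at $x$. The proof also
gives Theorem~\ref{main} for non-solvable $G$, which is not stated in
\cite{YZ} or \cite{R}.

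\paragraph{Ideas taken from earlier work.}
The passage to a linear group in Section~\ref{sec:main} is that of \cite{INW}.
Step~1 is a condensed form of the reductions in \cite[Theorem~2.2]{R} and
\cite[Lemma~2.3]{YZ}, which build on \cite{INW,W14}; its normalizer argument
appears in \cite{YZ}. Step~3 was suggested by the proof of
\cite[Theorem~3.3]{R}, which finds two conjugates that disagree, modulo the
local derived subgroups, on exactly one block of their common support. The
trace identity at the end of Step~4 is standard and is used in both earlier
proofs.

\section{Preliminaries}

Groups act on the right, and $[x,g]=x^{-1}x^g$. An $H$-module $V$ is
\emph{induced} from a subgroup $T$ if there is a $T$-invariant subspace $W$ with
$V=Wt_1\oplus\dots\oplus Wt_n$, where $H$ is the disjoint union of the cosets
$Tt_i$. We then also say that $V$ is induced from $(T,W)$. In this case $H$
permutes the summands, and an element of $H$ that fixes a non-zero vector of $W$
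lies in $T$. If $V$ is irreducible, then $W$ is an irreducible $T$-module.

We use Maschke's theorem, transitivity of induction, and Clifford's theorem for
a normal subgroup $K$ of $H$ in the following two forms; see
\cite[Theorem~0.1]{MaW} and \cite[Theorems~6.2 and~6.11]{I}.

\begin{itemize}
\item[(C1)] If an irreducible $H$-module is not induced from a proper subgroup,
then its restriction to $K$ is a direct sum of isomorphic irreducible modules.
\item[(C2)] If $\chi\in\Irr(H)$ lies over $\lambda\in\Irr(K)$, then the
irreducible constituents of $\chi_K$ are the $H$-conjugates of $\lambda$, and
$\chi$ is induced from a character of the stabilizer of $\lambda$ in $H$.
\end{itemize}

We also need a classical lemma of Burnside \cite{B}. We include the standard
proof.

\begin{lemma}\label{burnside}
If $P$ is nilpotent and $Z(P')$ is cyclic, then $P'=Z(P')$.
\end{lemma}

\begin{proof}
We may assume that $P$ is an $r$-group for a prime $r$. Suppose that
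$Z=Z(P')<P'$, and choose $N\trianglelefteq P$ with $Z<N\le P'$ and $|N:Z|=r$.
Then $N$ is abelian. We get a contradiction by showing that $P'$ centralizes
$N$. If $N$ is cyclic, this holds because $\Aut(N)$ is abelian. Otherwise
$N=Z\Omega$, where $\Omega=\{a\in N:a^r=1\}$ is normal in $P$ of order $r^2$.
A Sylow $r$-subgroup of $\Aut(\Omega)\cong\GL_2(r)$ has order $r$, so $P'$
centralizes $\Omega$, and hence $N$.
\end{proof}

\section{Linear groups}

\begin{proposition}\label{linear}
Let $V$ be a finite vector space over $\F_p$ and let $H\le\GL(V)$ be
irreducible. Let $X\ne\{1\}$ be a conjugacy class of $H$ such that
$E=\langle X\rangle$ is nilpotent and every vector of $V$ is fixed by some
element of $X$. Then some $\chi\in\Irr(H)$ vanishes on $X$.
\end{proposition}

\begin{proof}
The Sylow $p$-subgroup of $E$ is normal in $H$ and fixes a non-zero vector. By
irreducibility it fixes every vector. Thus $p\nmid|E|$.

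Among the subgroups containing $E$ from which $V$ is induced (one of them is
$H$), choose a minimal one, $T$. Say that $V$ is induced from $(T,W)$, and write
\[
V=W_1\oplus\dots\oplus W_n,\qquad W_i=Wt_i,
\]
where possibly $n=1$. We call the $W_i$ \emph{blocks}. Since
$E\trianglelefteq H$ and $E\le T$, the group $E$ stabilizes every block. So an
element of $E$ fixes a vector if and only if it fixes each of its components.

\step{1}{The irreducible $T$-module $W$ is not induced from a proper subgroup.}

Otherwise, by transitivity of induction, $W$ is induced from some $(S,U)$ with
$S$ a maximal subgroup of $T$. Then $V$ is also induced from $S$, so
$D=S\cap E$ is a proper subgroup of $E$ by the choice of $T$. As $E$ is
nilpotent, $N_E(D)>D$. Hence $N_T(D)$ properly contains $S$, and so
$D\trianglelefteq T$.

Take $0\ne u\in U$, and let $y\in X$ fix $ut_1+\dots+ut_n$. For every $i$, the
element $t_iyt_i^{-1}$ of $E$ fixes $u$, so it lies in $S\cap E=D$. Since
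$D\trianglelefteq T$ and $H=\bigcup_iTt_i$, it follows that $hyh^{-1}\in D$ for
all $h\in H$. Thus $E=\langle X\rangle\le D$, a contradiction.

\step{2}{The group $E'$ induces a cyclic group on each block $W_i$, and an
element of $E'$ that fixes a non-zero vector of $W_i$ acts trivially on $W_i$.}

As $E'\trianglelefteq H$, it suffices to consider the block $W$. Let $P$ be the
image of $E$ in $\GL(W)$ and put $B=Z(P')$. This is an abelian normal subgroup of
the image of $T$. By Step~1 and (C1), $W$ is a direct sum of isomorphic
irreducible $B$-modules. So the commutative subalgebra of $\End(W)$ spanned by
$B$ has a faithful irreducible module, and is therefore a field. Hence $B$ is
cyclic, and $b-1$ is invertible whenever $1\ne b\in B$. By
Lemma~\ref{burnside} we have $B=P'$, which is the image of $E'$.

\step{3}{There are $x,y\in X$ such that $[x,y]$ acts non-trivially on exactly
one block.}

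For $0\le k\le n$, let $X_k$ be the set of elements of $X$ that act trivially on
$W_j$ for all $j>k$. Consider the statement
\begin{equation}\tag{$*_k$}
\text{for all non-zero $w_1\in W_1,\dots,w_k\in W_k$, some element of $X_k$
fixes $w_1,\dots,w_k$.}
\end{equation}
It is true for $k=n$ by hypothesis. It is false for $k=0$, since $1\notin X$
gives $X_0=\varnothing$. Let $k\ge1$ be least such that $(*_k)$ is true. Choose
non-zero vectors $w_1,\dots,w_{k-1}$ for which $(*_{k-1})$ fails, and put
\[
Y=\{y\in X_k: y\text{ fixes }w_1,\dots,w_{k-1}\}.
\]
Then $Y\cap X_{k-1}=\varnothing$, so every element of $Y$ acts non-trivially on
$W_k$. By $(*_k)$, every non-zero vector of $W_k$ is fixed by some element
of~$Y$.

Suppose that the group $A$ induced by $\langle Y\rangle$ on $W_k$ is abelian.
By Maschke's theorem, $W_k=U_1\oplus\dots\oplus U_m$ with each $U_l$ an
irreducible $A$-module. Pick $0\ne u_l\in U_l$, and let $y\in Y$ fix
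$u_1+\dots+u_m$. The fixed space of $y$ in each $U_l$ is non-zero and
$A$-invariant, so it is all of $U_l$. Then $y$ acts trivially on $W_k$, a
contradiction.

Hence there are $x,y\in Y$ such that $[x,y]$ acts non-trivially on $W_k$. For
$j>k$ it acts trivially on $W_j$, because $x$ and $y$ do. For $j<k$ it fixes
$w_j\ne0$, so it acts trivially on $W_j$ by Step~2.

\step{4}{Some $\chi\in\Irr(H)$ vanishes on $X$.}

Let $Z_i$ be the group of elements of $E'\cap Z(E)$ that act trivially on all
blocks other than $W_i$. It acts faithfully on $W_i$, so it is cyclic by Step~2.

Start with the commutator $c=[x,y]$ of Step~3, which acts non-trivially only on
$W_k$. If $c\notin Z(E)$, choose $x'\in X$ not commuting with $c$, and replace
$c$ by $[x',c]$. The new element is non-trivial and still acts trivially on all
blocks other than $W_k$. Since $E$ is nilpotent, this can be repeated only
finitely often. We end with
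\[
1\ne c=[x,g]\in Z_k\qquad\text{for some $x\in X$ and $g\in E$.}
\]

The $Z_i$ act on different blocks and are permuted by $H$. So they generate a
direct product $Z=Z_1\times\dots\times Z_n$, which is normal in $H$ and central
in $E$. Choose a linear character $\lambda$ of $Z$ that is faithful on every
$Z_i$. Each $H$-conjugate of $\lambda$ is then also faithful on every $Z_i$.

Let $\chi\in\Irr(H)$ lie over $\lambda$, and let $\theta$ be any irreducible
constituent of $\chi_E$. In a representation affording $\theta$, the central
subgroup $Z$ acts by scalars, through a linear character $\mu$. By (C2), $\mu$ is
conjugate to $\lambda$, so $\mu(c)\ne1$. But
\[
\theta(x)=\theta(x^g)=\theta(xc)=\mu(c)\,\theta(x).
\]
Thus $\theta(x)=0$ for every such $\theta$, and so $\chi(x)=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We use induction on $|G|$. Put $N=\langle x^G\rangle$; we may assume that
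$N\ne1$. Let $M$ be a minimal normal subgroup of $G$ contained in $N$. Since
$N$ is solvable, $M$ is an elementary abelian $p$-group for some prime $p$. The
image of $x$ in any quotient of $G$ is non-vanishing, so $N/M$ is nilpotent by
induction. It therefore suffices to show that $M\le Z(N)$. Equivalently, we must
show that $x$ lies in the normal subgroup $C=C_G(M)$.

The group $V=\Irr(M)$ is the dual of the irreducible $\F_pG$-module $M$, so
$H=G/C$ acts faithfully and irreducibly on $V$. Let $X$ be the class of $xC$ in
$H$. Then $\langle X\rangle=NC/C$ is nilpotent, being a quotient of $N/M$.

Let $\lambda\in V$, and choose $\chi\in\Irr(G)$ lying over $\lambda$. By (C2),
$\chi$ is induced from the stabilizer of $\lambda$. As $\chi(x)\ne0$, some
conjugate of $x$ lies in this stabilizer. Thus every vector of $V$ is fixed by
some element of $X$.

No irreducible character of $H$ vanishes on $X$, so Proposition~\ref{linear}
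forces $X=\{1\}$. Hence $x\in C$, as required. \qed

\begin{thebibliography}{99}

\bibitem{B} W. Burnside, On some properties of groups whose orders are powers of
primes, \emph{Proc. London Math. Soc.} (2) \textbf{11} (1913), 225--245.

\bibitem{DNPST} S. Dolfi, G. Navarro, E. Pacifici, L. Sanus and P. H. Tiep,
Non-vanishing elements of finite groups, \emph{J. Algebra} \textbf{323} (2010),
540--545.

\bibitem{I} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic
Press, New York, 1976.

\bibitem{INW} I. M. Isaacs, G. Navarro and T. R. Wolf, Finite group elements
where no irreducible character vanishes, \emph{J. Algebra} \textbf{222} (1999),
413--423.

\bibitem{MaW} O. Manz and T. R. Wolf, \emph{Representations of Solvable Groups},
Cambridge University Press, 1993.

\bibitem{MW} A. Moret\'o and T. R. Wolf, Orbit sizes, character degrees and Sylow
subgroups, \emph{Adv. Math.} \textbf{184} (2004), 18--36.

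\bibitem{R} D. Rossi, The Isaacs--Navarro--Wolf conjecture, arXiv:2608.24685
(2026).

\bibitem{W14} T. R. Wolf, Group actions related to non-vanishing elements,
\emph{Int. J. Group Theory} \textbf{3} (2014), no.~2, 41--51.

\bibitem{W20} T. R. Wolf, Group actions and non-vanishing elements in solvable
groups, \emph{J. Group Theory} \textbf{23} (2020), doi:10.1515/jgth-2019-0077.

\bibitem{YZ} Q. Yan and J. Zhang, A proof of the Isaacs--Navarro--Wolf
conjecture, arXiv:2608.23495 (2026).

\bibitem{Y} Y. Yang, Orbits of the actions of finite solvable groups,
\emph{J. Algebra} \textbf{321} (2009), 2012--2021.

\end{thebibliography}

\end{document}
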